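\documentclass[reqno,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsfonts}
\usepackage{amssymb}

\numberwithin{equation}{section}
\def\Rnum{\mathbb{R}}
\def\Znum{\mathbb{Z}}
\def\X{\mathbb{X}}
\def\L{{\mathcal L}}
\def\inum{{\rm i}}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}
\def\eps{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}
\allowdisplaybreaks[3]

\title{Peakon breathers from the NLS hierarchy\\ as vanishing viscosity limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The integrable NLS-type peakon equation of Anco and Mobasheramini has a peakon breather
whose frequency depends on how a product of distributions is interpreted.
A second interpretation, adapted to the Lax pair, gives a static peakon instead.
It is proved here that viscosity selects the breather, both on the line and on the circle.
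As the viscosity $\nu$ tends to zero, the solution with peakon initial data
converges to the breather in $H^1$ at the rate $\nu^{1/3}$, and this rate is sharp.
The breather is also shown to be stable on finite time intervals under even perturbations,
uniformly in $\nu$.
For every other equation in the $U(1)$-invariant NLS--Hirota family,
a peakon on the line is shown to lose a definite amount of energy and amplitude,
however small the viscosity.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Peakons are solitary waves with a corner at the crest.
They became widely known as solutions of the Camassa--Holm (CH) equation \cite{CamHol},
and they also occur in its cubic relative, the modified CH (mCH) equation.
These equations come from the KdV and mKdV hierarchies by tri-Hamiltonian splitting \cite{OlvRos}.
Anco and Mobasheramini \cite{AncMob} carried out the splitting in the hierarchy of
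the nonlinear Schr\"odinger (NLS) equation
and obtained two integrable $U(1)$-invariant peakon equations,
which had appeared as two-component systems in Refs.~\cite{XiaQia,XiaQiaZho}.
One of them, the Hirota-type equation, is a complex version of the mCH equation.
The other is the NLS-type peakon equation
\begin{equation}\label{nlsp}
v_t+(Bv)_x-\inum Av=0,
\qquad
v=u-u_{xx},
\quad
A=\tfrac12(|u|^2-|u_x|^2),
\quad
B=\Im(\bar uu_x).
\end{equation}
A main result of Ref.~\cite{AncMob} is that this equation has the peakon breather
\begin{equation}\label{breather-line}
u=a\exp\big(\inum(\phi+\tfrac13a^2t)-|x|\big),
\qquad a,\phi={\rm const.},
\end{equation}
along with a spatially periodic counterpart.

The sense in which \eqref{breather-line} solves \eqref{nlsp} is delicate.
Its momentum $v$ is a Dirac measure, located exactly where $u_x$ jumps,
so the products $Av$ and $Bv$ need a definition.
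In Ref.~\cite{AncMob}, $u$ is written in polar form
and integration by parts is applied to the amplitude alone.
Anco, Chang and Szmigielski \cite{AncChaSzm}
placed the two equations in a one-parameter integrable family
and showed that the Lax pair calls for another rule,
in which $A$ and $B$ are replaced by the averages of their one-sided limits.
Under that rule the peakon $ae^{-|x|}$ is static.
The same initial data thus has two different evolutions.
The well-posedness and blow-up theory of Anco, He and Qiao \cite{AncHeQia}
does not decide between them, since it concerns strong solutions.

A similar ambiguity is known for the mCH equation \cite{ChaSzm},
where each rule can be recovered from a suitable mollification \cite{GaoLiLiu,Gao}.
The classical way to choose among weak solutions is to add a small viscosity.
Global weak solutions of the CH equation were constructed in this way in Ref.~\cite{XinZha},
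and entropy solutions of the mCH equation were obtained in Ref.~\cite{Zha}.
Those equations have a conservation form, which \eqref{nlsp} lacks,
and for non-conservative products the limit can depend on
the inner structure of the transition layer \cite{DalLeFMur}.
The stability proofs for CH and mCH peakons \cite{ConStr,QuLiuLiu} do not carry over either,
because the second Hamiltonian of \eqref{nlsp} contains the same undefined products.
To our knowledge, no convergence or stability theorem has been available for the breather.

The purpose of this paper is to prove such a theorem.
We add the term $\nu v_{xx}$ to equation \eqref{nlsp},
which makes the Cauchy problem globally well-posed for measures,
and show that the solution with peakon initial data converges to the breather as $\nu\to0$.
The $H^1$ error is exactly of order $\nu^{1/3}$.
This is smaller than the error $\nu^{1/4}$ produced by heat flow alone,
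because the oscillation of the phase drives the momentum back toward the peak.
The same mechanism makes the breather stable under even perturbations on finite time intervals.
It is special to the NLS-type equation:
on the line, the peakon of every other equation in the family of Ref.~\cite{AncChaSzm}
is destroyed in the limit $\nu\to0$.

In section~\ref{viscous}, the viscous equations will be introduced and the two theorems will be stated.
In section~\ref{reduction}, the viscous NLS-type equation will be reduced, with controlled errors,
to a Burgers equation with a restoring force.
In section~\ref{confinement}, a sequence of barriers will be used to confine the momentum
to a layer around the peak.
The convergence theorem will be deduced in section~\ref{convergence},
and the other equations in the family will be treated in section~\ref{others}.
Some remarks and open problems are collected in section~\ref{remarks}.
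The basic properties of the viscous equations are proved in the appendix.

\section{Viscous $U(1)$-invariant peakon equations}
\label{viscous}

Let $\X$ be the circle $\Rnum/2L\Znum$, with coordinate $|x|\le L$,
or the line, in which case we put $L=\infty$.
Define
\begin{equation}
\Phi(x)=\frac{\cosh(L-|x|)}{\sinh L},
\qquad
\gamma=\Phi(0)=\coth L,
\end{equation}
so that $\Phi=e^{-|x|}$ and $\gamma=1$ on the line.
Then $\Phi-\Phi_{xx}=2\delta(x)$, and $u=\frac12\Phi*v$.
The peakon breather on $\X$ is
\begin{equation}\label{breather}
u=a\,e^{\inum(\phi+\omega a^2t)}\Phi(x),
\qquad
\omega=\tfrac12\gamma^2-\tfrac16 .
\end{equation}
For $L=\infty$ this is \eqref{breather-line},
and for $L=\frac12$ it is the periodic breather of Ref.~\cite{AncMob}.

With viscosity added, the family of Ref.~\cite{AncChaSzm} reads
\begin{equation}\label{family}
v_t+(Jv)_x-\inum Rv=\nu v_{xx},
\qquad
J+\inum R=e^{\inum\theta}(A-\inum B),
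\qquad 0\le\theta<\pi,
\end{equation}
in the normalization of Ref.~\cite{AncMob}.
The Hirota-type equation is the case $\theta=0$.
The NLS-type equation is the case $\theta=\frac\pi2$, where $J=B$ and $R=A$.
The substitution $u\to e^{-\inum\phi}a^{-1}u(x,t/a^2)$ only changes $\nu$ into $\nu/a^2$,
so we will take $a=1$ and $\phi=0$.

We write $\|v\|$ for the total variation of a complex measure, which is the $L^1$ norm for a function,
and $H=\int_\X(|u|^2+|u_x|^2)\,dx$ for the energy.
Both are conserved by strong solutions when $\nu=0$ \cite{AncMob,AncChaSzm,AncHeQia}.

\begin{lem}\label{lem:wp}
Let $\nu>0$ and let $v_0$ be a finite complex measure on $\X$.
Equation \eqref{family} has a unique mild solution with initial data $v_0$
that is bounded and continuous in $L^1$ for $t>0$.
It belongs to $C^1((0,\infty);W^{k,1})$ for every $k$,
and $u(t)\to u_0$ in $H^1$ as $t\to0$.
Moreover, $\|v(t)\|\le\|v_0\|$ and
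\begin{equation}\label{energy}
\frac{dH}{dt}=-2\nu\int_\X(|u_x|^2+|u_{xx}|^2)\,dx=-2\nu\big(\|v\|_{L^2}^2-H\big).
\end{equation}
For every smooth $\chi(x,t)\ge0$ that is bounded together with $\chi_t,\chi_x,\chi_{xx}$,
\begin{equation}\label{kato}
\frac{d}{dt}\int_\X\chi|v|\,dx\le\int_\X(\chi_t+J\chi_x+\nu\chi_{xx})|v|\,dx
\end{equation}
in the sense of distributions.
If $\theta=\frac\pi2$ and $v_0$ is even, then $v(t)$ is even.
\end{lem}

The distance of the initial data from the peakon will be measured by
\begin{equation}\label{eps}
\eps=\|u_0-\Phi\|_{H^1}+(\|v_0\|-2)_+ .
\end{equation}
This quantity tends to zero, for instance, when $2\delta(x)$ is mollified with a non-negative kernel.

\begin{thm}\label{thm:main}
Let $\theta=\frac\pi2$ and $0<L\le\infty$.
There are constants $c,C>0$, depending only on $L$, with the following properties.
\newline
{\rm (i)} If $0<\nu\le1$ and $v_0$ is an even measure with $\eps\le1$, then for all $t\ge0$
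\begin{equation}\label{main-upper}
\|u(t)-e^{\inum\omega t}\Phi\|_{H^1}\le Ce^{Ct}\big(\nu^{1/3}+\eps^{1/4}\big).
\end{equation}
{\rm (ii)} If $0<\nu\le c$ and $u_0=\Phi$, then for $0\le t\le1$
\begin{equation}\label{main-sharp}
c\,\nu^{1/3}t\le\|u(t)-e^{\inum\omega t}\Phi\|_{H^1}\le C\nu^{1/3},
\qquad
c\,\nu^{1/3}t\le H(0)-H(t)\le C\nu^{1/3}.
\end{equation}
\end{thm}

Thus the vanishing viscosity limit with initial data $\Phi$ exists and is the breather \eqref{breather}.
The limit is the same for any even approximation of the initial data with $\eps\to0$,
whatever the relative sizes of $\eps$ and $\nu$.
For fixed even data, every vanishing viscosity limit stays within $Ce^{Ct}\eps^{1/4}$ of the breather.

When $\nu=0$, each equation \eqref{family} on the line has the weak-amplitude peakon
$\exp(\frac{\inum}{3}t\sin\theta-|x-\frac13t\cos\theta|)$ \cite{AncHeQia}.
The next result shows that only the breather survives.

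\begin{thm}\label{thm:others}
Let $\X=\Rnum$ and $u_0=e^{-|x|}$.
There is an absolute constant $c>0$ such that, for all $\theta$, all $\nu>0$ and all $t\ge0$,
\begin{equation}\label{anomalous}
2-2\|u(t)\|_{L^\infty}^2\ \ge\ H(0)-H(t)\ \ge\ c\min\big(t|\cos\theta|,\,\cos^2\theta\big).
\end{equation}
Hence, for $\theta\ne\frac\pi2$, no vanishing viscosity limit is a peakon of unit amplitude at any time $t>0$.
\end{thm}

\section{Reduction near the peak}
\label{reduction}

In sections~\ref{reduction}--\ref{convergence}, we take $\theta=\frac\pi2$ and $v$ even,
and we work on the half-domain $0\le x\le L$.
Constants denoted by $c$, $C$, $C_j$, and those implied by $O(\cdot)$, depend only on $L$.
Let
\begin{equation}
\L=\partial_t+B\partial_x-\nu\partial_x^2 .
\end{equation}
The basic variable is the normalized momentum to the right of $x$:
\begin{equation}\label{z}
N(x,t)=\int_x^Lv\,dy,
\qquad
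n(t)=N(0,t),
\qquad
z=\frac{N}{n}=\sigma+\inum b,
\qquad
\kappa=|n|^2,
\end{equation}
with $\sigma,b$ real.
As $x$ runs from $0$ to $L$, the point $z$ traces a curve from $1$ to $0$ in the complex plane.
Its deviation from a straight segment, and the width of the momentum, are measured by
\begin{equation}
d=\frac{\|v\|}{2|n|}-1,
\qquad
S=\sup_x|b|,
\qquad
W=\int_0^L\min(x,1)|v|\,dx .
\end{equation}
The curve has length $1+d$.
Put $T(x,t)=\int_x^L|z_y|\,dy$.
Then $|z|\le T$ and $|1-z|\le1+d-T$, which gives
\begin{equation}\label{curve}
-d\le\sigma\le1+d,
\qquad
\sigma\le T\le\sigma+d,
\qquad
\int_0^x|z_y|\,dy\le1+d-\sigma,
\qquad
T\le\frac{W}{|n|\min(x,1)} .
\end{equation}
Also $\sqrt{1+4b^2}\le|z|+|1-z|\le1+d$, so $S^2\le d$ when $d\le2$.

\begin{lem}\label{lem:reduced}
Let $f(\sigma)=\frac16\sigma(1-\sigma)(2-\sigma)$.
At any time $t>0$ when $\|v\|\le3$ and $\frac12\le\kappa\le2$,
\begin{align}
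B&=\gamma\kappa b+O(W),
\label{red-B}\\
\L b&=-\kappa f(\sigma)+O(W+S^2),
\label{red-b}\\
\L\sigma&=O(W+S),
\label{red-sigma}\\
\L\sigma&=-\frac{B}{6\gamma}+O(W+S^2+Sd)\quad\text{at points where }\sigma\ge1,
\label{red-top}\\
\dot n&=\inum\omega\kappa n+O(W+S).
\label{red-n}
\end{align}
\end{lem}

\begin{proof}
Since $\int_\X v\,dx=2n$, we have
$u(x)-n\Phi(x)=\frac12\int_\X(\Phi(x-y)-\Phi(x))v(y)\,dy$.
The function $\Phi$ is bounded and Lipschitz,
and so is $\Phi'(x)+{\rm sgn}(x)$ on $(-2L,2L)$.
Hence, for $0<x<L$,
\[
u=n\Phi+O(W),
\qquad
u_x=n\Phi'+N+O(W).
\]
Now $\Phi^2-\Phi'^2=\gamma^2-1$, $|\Phi-\gamma|+|\Phi'+1|\le C\min(x,1)$, and $\min(x,1)|N|\le W$.
These relations yield \eqref{red-B} and
\begin{equation}\label{A}
A=\kappa\big(\tfrac12(\gamma^2-1)+g(\sigma)\big)+O(W+S^2),
\qquad
g(\sigma)=\sigma-\tfrac12\sigma^2 .
\end{equation}

By symmetry or by decay, $Bv$ and $v_x$ vanish at $x=0$ and $x=L$.
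Integration of the equation for $v$ therefore gives
$\L N=\inum\int_x^LAv\,dy$ and $\dot n=\inum\int_0^LAv\,dy$.
In terms of $z$,
\begin{equation}\label{z-eqn}
\L z=\inum\big(I(x)-zI(0)\big),
\qquad
\dot n=\inum nI(0),
\qquad
I(x)=-\int_x^LAz_y\,dy .
\end{equation}
We substitute \eqref{A} and integrate the term $g(\sigma)b_y$ by parts.
Since the curve $z$ has bounded length, the result is
\[
I(x)=\kappa\Big(\tfrac12(\gamma^2-1)z+\tfrac12\sigma^2-\tfrac16\sigma^3+\inum g(\sigma)b+\inum P(x)\Big)+O(W+S^2),
\]
where $P(x)=\int_x^L(1-\sigma)b\sigma_y\,dy=O(S)$.
In particular, $I(0)=\kappa(\omega+\inum P(0))+O(W+S^2)$, which proves \eqref{red-n}.
The imaginary and real parts of the first equation in \eqref{z-eqn} become
\begin{align*}
\L b&=\kappa\big({-f(\sigma)}+bP(0)\big)+O(W+S^2),
\\
\L\sigma&=-\kappa\Big(\big(\tfrac16-\tfrac12(1-\sigma)^2\big)b+P(x)-\sigma P(0)\Big)+O(W+S^2).
\end{align*}
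This gives \eqref{red-b} and \eqref{red-sigma}.
If $\sigma(x)\ge1$, then \eqref{curve} shows that $\sigma-1\le d$ and $\int_0^x|z_y|\,dy\le d$.
Hence $P(x)-\sigma P(0)=O(Sd)$, and \eqref{red-top} follows from \eqref{red-B}.
\end{proof}

Equations \eqref{red-B}--\eqref{red-b} form a Burgers equation for $b$ with the force $-f(\sigma)$,
which points toward the peak when $0<\sigma<1$.
They suggest the exponent in Theorem~\ref{thm:main}.
A force of unit size acting across a layer of width $\ell$ produces speeds of order $\ell^{1/2}$,
and these balance diffusion when $\ell^{3/2}\sim\nu$.
The next section turns this heuristic into estimates.

\section{Confinement of the momentum}
\label{confinement}

\begin{prop}\label{prop:confine}
There are positive constants $C_0,K,\Lambda,\Gamma_*$, depending only on $L$, with the following property.
Let $v$ be an even solution that belongs to $C^1([0,\infty);W^{k,1})$ for every $k$, and let
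\[
\Gamma(t)=\Gamma_0e^{\Lambda t},
\qquad
\Gamma_0\ge\max\big(\nu^{1/3},\,C_0\eps^{1/4}\big).
\]
Then, as long as $\Gamma\le\Gamma_*$,
\begin{equation}\label{boot}
|n-e^{\inum\omega t}|\le\Gamma,
\qquad
S\le K\Gamma,
\qquad
W\le K^2\Gamma^2 .
\end{equation}
\end{prop}

The proof occupies the rest of this section.
We assume that \eqref{boot} holds on an interval $[0,t_*]$ on which $\Gamma\le\Gamma_*$,
and show that each bound then holds with an extra factor $\frac12$.
The bounds hold strictly at $t=0$, so the proposition follows by continuity.

The symbol $C_K$ denotes constants that depend on $K$ as well as on $L$.
We first fix $K\ge256$ large.
We then take $\Lambda$ large, and $\Gamma_*^{1/2}$ small, compared with the finitely many $C_K$ that occur.
None of the constants $c,C,C_j$ depends on $K$, $\Lambda$ or $\Gamma_*$.

We will repeatedly use the standard first-contact form of the maximum principle \cite{ProWei}.
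Let $w$ be smooth in a region $0\le t\le t_1$, $x_-(t)\le x\le x_+(t)$,
and negative at $t=0$ and on the two sides.
If $\L w<0$ at every point between the sides where $t>0$ and $w=0$, then $w<0$ throughout.
Indeed, at a first zero we would have $w_t\ge0$, $w_x=0$, $w_{xx}\le0$.
Such a zero will be called a contact point.
When $x_+=\infty$, the side condition is that $w$ is bounded above by a negative constant for large $x$.
All barriers below that extend to $x=L$ satisfy the side condition there,
because $z\to0$ as $x\to L$, uniformly in $t\le t_*$.

\subsection{Initial data}

The function $\gamma-\Phi$ is comparable to $\min(|x|,1)$.
Since $2u_0(0)=\int_\X\Phi v_0\,dx$ and $|u_0(0)-\gamma|\le C\eps$, we have
\[
\int_\X(\gamma-\Phi)|v_0|\,dx\le\gamma\|v_0\|-2|u_0(0)|\le C\eps,
\qquad
2\gamma n(0)=2u_0(0)+\int_\X(\gamma-\Phi)v_0\,dx .
\]
Thus $C_0$ can be chosen so that $\eps$, $W(0)$, $|n(0)-1|$ and $d(0)$ are all at most $\frac14\Gamma_0^4$.
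By \eqref{curve} and the bound $S^2\le d$, at $t=0$ we have
\begin{equation}\label{initial}
|b|\le\tfrac12\Gamma_0^2,
\qquad
\sigma\le1+\tfrac14\Gamma_0^4,
\qquad
\sigma\le\Gamma_0^2\quad\text{for }x\ge\Gamma_0^2 .
\end{equation}

On $[0,t_*]$, the bounds $\|v\|\le2+\eps$ and $|n|\ge1-\Gamma$ give $d\le2\Gamma$ and $\frac12\le\kappa\le2$.
Hence $-2\Gamma\le\sigma\le1+2\Gamma$.
The errors in \eqref{red-B}, \eqref{red-b}, \eqref{red-top} are at most $C_K\Gamma^2$,
and those in \eqref{red-sigma}, \eqref{red-n} are at most $C_K\Gamma$.

\subsection{Outward velocity}

The force points outward where $\sigma<0$ or $\sigma>1$.
We first show that the excess of $\sigma$ over $1$ is of second order:
\begin{equation}\label{overshoot}
\sigma\le1+C_K\Gamma^2 .
\end{equation}
Put $r(t)=4K^2\Gamma^2$.
By \eqref{curve}, $\sigma\le\frac12$ for $x\ge r$.
On $0\le x\le r$, consider
\[
w=\sigma-1-\Gamma^2-\frac{r-x}{6\gamma}.
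\]
It is negative initially and on both sides.
At a contact point $\sigma>1$, so \eqref{red-top} applies, and the terms in $B$ cancel.
This leaves $\L w\le C_K\Gamma^2-2\Lambda\Gamma^2<0$, which proves \eqref{overshoot}.

Next, let
\[
w_1=b-\Gamma(1-\sigma)-\Gamma^2 .
\]
By \eqref{red-b} and \eqref{red-sigma},
\[
\L w_1\le-\kappa f(\sigma)-\Lambda\Gamma(1-\sigma)+C_K\Gamma^2-2\Lambda\Gamma^2 .
\]
Where $\sigma<0$, we have $-\kappa f\le C\Gamma\le\Lambda\Gamma(1-\sigma)$.
Where $\sigma>1$, the bound \eqref{overshoot} gives
$-\kappa f\le C_K\Gamma^2$ and $\Lambda\Gamma(\sigma-1)\le\frac12\Lambda\Gamma^2$.
So, at all points,
\begin{equation}\label{Lw1}
\L w_1\le-\kappa f_+(\sigma)-\Lambda\Gamma^2,
\qquad f_+=\max(f,0).
\end{equation}
Since $w_1$ is negative at $t=0$ and at $x=0$, we conclude that
\begin{equation}\label{b-upper}
w_1<0,
\qquad\text{and in particular}\qquad
b<2\Gamma .
\end{equation}

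Close to the peak there is a better bound.
Take $w=b-Y$ with $Y=C_1\sqrt{\Gamma(x+\Gamma^2)}$ and $C_1\ge1$.
It is negative at $t=0$ and at $x=0$.
At a contact point $b=Y\ge\Gamma^{3/2}$, so $B\ge\frac14Y$ by \eqref{red-B}.
Since $Y_t>0$ and $Y_{xx}<0$, we get $\L Y\ge\frac14YY_x=\frac18C_1^2\Gamma$.
On the other hand, $\L b\le C\Gamma$ by \eqref{red-b}.
A large enough $C_1$ therefore gives $b<Y$, and hence
\begin{equation}\label{B-upper}
B\le C\sqrt{\Gamma x}\quad\text{for }x\ge\Gamma^2 .
\end{equation}

\subsection{Width of the core}

Fix $t_1\le t_*$, write $\Gamma_1=\Gamma(t_1)$, and put
\[
\tau=8K\Gamma_1,
\qquad
\ell=12\gamma\Gamma_1\tau=96\gamma K\Gamma_1^2 .
\]
We claim that
\begin{equation}\label{core}
\sigma\le\tfrac12\quad\text{for }x\ge3\ell,\ t\le t_1 .
\end{equation}
In the region $y\ge0$, $t\le t_1$, consider
\[
w=w_1-\Gamma_1\Gamma+\tau\big(\sigma-\Sigma(y)\big),
\qquad
y=\frac{x-\Gamma_1\Gamma}{\ell},
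\qquad
\Sigma(y)=\frac1{1+y^2}.
\]
It is negative at $t=0$ by \eqref{initial}, and at $y=0$ by \eqref{overshoot}.
At a contact point, $\tau(\sigma-\Sigma)=\Gamma_1\Gamma-w_1>0$, so $\sigma>\Sigma\ge|\Sigma'|$.
Solving $w=0$ for $b$ and using \eqref{red-B}, we also find that
\[
B-\Lambda\Gamma_1\Gamma\le\gamma\kappa\big(\Gamma(1-\sigma)-\tau(\sigma-\Sigma)\big).
\]
The term $\tau\L\sigma\le C_K\Gamma_1\Gamma$ is absorbed by $\L(\Gamma_1\Gamma)=\Lambda\Gamma_1\Gamma$.
So \eqref{Lw1} gives
\begin{align*}
\L w&<-\kappa f_+(\sigma)+\frac{\tau}{\ell}|\Sigma'|(B-\Lambda\Gamma_1\Gamma)+\frac{\tau\nu}{\ell^2}\Sigma''
\\
&\le-\tfrac1{12}\kappa\sigma(1-\sigma)_+-\kappa|\Sigma'|(\sigma-\Sigma)+\tfrac1{1000}(\Sigma'')_+ .
\end{align*}
In the second line we used $f_+\ge\frac16\sigma(1-\sigma)_+$ together with
\[
\frac{\gamma\tau\Gamma}{\ell}\le\frac1{12},
\qquad
\frac{\gamma\tau^2}{\ell}\ge1,
\qquad
\frac{\tau\nu}{\ell^2}\le\frac1{1000},
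\]
the last because $\nu\le\Gamma_1^3$.
If $\Sigma''\le0$, then $\L w<0$.
If $\Sigma''>0$, then $y^2>\frac13$, so $1-\Sigma\ge\frac14$, and also $\Sigma''\le\frac32|\Sigma'|$.
In that case
\[
\L w<|\Sigma'|\Big({-\tfrac1{24}}(1-\Sigma)+\tfrac3{2000}\Big)<0 .
\]
Thus $w<0$.
Since $b\ge-K\Gamma$, it follows that $\tau(\sigma-\Sigma)\le(K+2)\Gamma_1\le\frac14\tau$.
For $x\ge3\ell$ we have $y\ge2$ and $\Sigma\le\frac15$, which proves \eqref{core}.

\subsection{Decay outside the core}

With $t_1$ still fixed, let $s(X)$ be the supremum of $\max(\sigma,0)$ over $x\ge X$, $t\le t_1$.
For $3\ell\le X\le\Gamma_1$, consider in this region
\[
w=b-3\Gamma+\mu\big(\sigma-s(X)(X/x)^4\big),
\qquad
\mu=c_1\min\Big(\sqrt{X/\Gamma_1},\ X^2/\Gamma_1^3\Big),
\]
with a constant $c_1\le1$, so that $\mu\le1$.
It is negative at $t=0$ and at $x=X$ by \eqref{initial} and \eqref{b-upper}.
At a contact point, \eqref{b-upper} and \eqref{core} give $s(X)(X/x)^4<\sigma\le\frac12$,
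and hence $\kappa f(\sigma)\ge\frac1{16}\sigma$.
Using \eqref{B-upper} and $\nu\le\Gamma_1^3$, we obtain
\[
\L w\le-\tfrac1{16}\sigma+C_K\Gamma-3\Lambda\Gamma
+\mu\sigma\Big(C\sqrt{\Gamma_1/X}+20\,\Gamma_1^3/X^2\Big).
\]
This is negative if $c_1$ is small, depending only on $L$.
Thus $w<0$, and since $b\ge-K\Gamma_1$,
\[
s(2X)\le\tfrac1{16}s(X)+(K+3)\Gamma_1/\mu\le\tfrac1{16}s(X)+Cm(X),
\qquad
m(X)=K\sqrt{\Gamma_1^3/X}+(\ell/X)^2 .
\]
We have $m(X)\le4m(2X)$, and $s\le18m$ on $[3\ell,6\ell]$.
Induction over dyadic intervals gives $s(X)\le Cm(X)$ for $3\ell\le X\le\Gamma_1$.
In particular, $s(\Gamma_1)\le CK\Gamma_1$.
For $x\le3\ell$ we simply use $\sigma\le2$.
Since $t_1$ is arbitrary, these bounds combine into
\begin{equation}\label{tail}
\sigma(x,t)\le C\big(K\Gamma+F(x,\Gamma)\big),
\qquad
F(x,\Gamma)=\frac{K\Gamma^{3/2}}{(x+\Gamma^2)^{1/2}(1+x/\Gamma)}+\frac1{(1+x/(K\Gamma^2))^2}.
\end{equation}
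The function $F$ is increasing in $\Gamma$, decreasing in $x$, and satisfies
\begin{equation}\label{F}
\int_0^\infty F\,dx\le(\pi+1)K\Gamma^2,
\qquad
|F_x|\le2F/\Gamma^2 .
\end{equation}

\subsection{Inward velocity}

Fix $t_1$ again and write $F=F(x,\Gamma_1)$.
Since $f(\sigma)\le\frac13\max(\sigma,0)$, equations \eqref{red-b} and \eqref{tail} give
$-\L b\le C_2F+C_K\Gamma$ for $t\le t_1$.
Consider
\[
w=-b-\sqrt K\,\Gamma_1-\Gamma-\Psi(x),
\qquad
\Psi(x)=\frac{8C_2}{\sqrt K\,\Gamma_1}\int_x^\infty F\,dy ,
\]
which is negative at $t=0$ and at $x=0$.
At a contact point $b\le-\sqrt K\,\Gamma_1$, so $B\le-\frac14\sqrt K\,\Gamma_1$.
By \eqref{F} and $K\ge256$,
\[
\L\Psi=\frac{8C_2}{\sqrt K\,\Gamma_1}\big(|B|F-\nu|F_x|\big)
\ge8C_2\Big(\frac14-\frac2{\sqrt K}\Big)F\ge C_2F .
\]
Hence $\L w\le C_K\Gamma-\Lambda\Gamma<0$, and so $w<0$.
At $t=t_1$ this gives $-b\le C\sqrt K\,\Gamma_1$.
Together with \eqref{b-upper}, we have shown that
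\begin{equation}\label{S-improved}
S\le C\sqrt K\,\Gamma\quad\text{on }[0,t_*].
\end{equation}

\subsection{Closing the estimates}

By \eqref{curve}, \eqref{tail} and \eqref{F},
\[
\int_0^\Gamma x|v|\,dx\le|n|\int_0^\Gamma T\,dx\le2\int_0^\Gamma(\sigma+2\Gamma)\,dx\le CK\Gamma^2 .
\]
For the rest of $W$, let $\psi$ be a smooth non-decreasing function
equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$,
and put $\chi=\psi(|x|/\Gamma)(\gamma-\Phi)$.
Then $\chi_t\le0$, $|\chi_x|\le C$ and $|\chi_{xx}|\le C/\Gamma$.
Inequality \eqref{kato} and the bounds \eqref{boot} give
\[
\frac{d}{dt}\int_\X\chi|v|\,dx
\le C\big(\sup|B|+\nu/\Gamma\big)\int_{|x|\ge\Gamma/2}|v|\,dx
\le C_K\Gamma\cdot\frac{W}{\Gamma}\le C_K\Gamma^2 .
\]
Therefore $\int_\X\chi|v|\,dx\le CW(0)+C_K\Gamma^2/\Lambda\le C\Gamma^2$, and
\begin{equation}\label{W-improved}
W\le CK\Gamma^2 .
\end{equation}
For large $K$, the bounds \eqref{S-improved} and \eqref{W-improved} imply
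$S\le\frac12K\Gamma$ and $W\le\frac12K^2\Gamma^2$.
Finally, \eqref{red-n} and \eqref{boot} give
$|\frac{d}{dt}(n-e^{\inum\omega t})|\le C_K\Gamma$, whence
\[
|n-e^{\inum\omega t}|\le\tfrac14\Gamma_0^4+C_K\Gamma/\Lambda\le\tfrac12\Gamma .
\]
This completes the proof of Proposition~\ref{prop:confine}. \qed

\section{Convergence to the peakon breather}
\label{convergence}

We can now prove Theorem~\ref{thm:main}.
Put $\Gamma_0=\nu^{1/3}+C_0\eps^{1/4}$.
By Lemma~\ref{lem:wp}, the quantity \eqref{eps} evaluated at time $t_0$ has upper limit at most $\eps$ as $t_0\to0$.
So Proposition~\ref{prop:confine} applies to $v(x,t+t_0)$ for all small $t_0>0$.
Letting $t_0\to0$, we obtain \eqref{boot} for $v$ itself whenever $t>0$ and $\Gamma(t)\le\Gamma_*$.

The kernel $G=\frac12\Phi$ satisfies $\|G(\cdot-y)-G\|_{H^1}^2=\gamma-\Phi(y)$.
By the Minkowski and Cauchy--Schwarz inequalities,
\[
\|u-n\Phi\|_{H^1}\le\int_\X\sqrt{\gamma-\Phi(y)}\,|v(y)|\,dy\le C\sqrt W .
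\]
Thus \eqref{boot} gives $\|u-e^{\inum\omega t}\Phi\|_{H^1}\le C\Gamma(t)$ as long as $\Gamma(t)\le\Gamma_*$.
When $\Gamma(t)>\Gamma_*$, the same bound holds with a larger constant, because $H$ is non-increasing.
This proves part (i).

Now let $u_0=\Phi$, and let $\nu$ be so small that $\Gamma(1)=e^\Lambda\nu^{1/3}\le\Gamma_*$.
The upper bounds in \eqref{main-sharp} follow from part (i).
For $0<t\le1$ and $r=4K^2\Gamma^2$, the bounds \eqref{boot} give
\[
\int_0^r|v|\,dx\ge|n|-W/r\ge\tfrac14 .
\]
Hence $\|v\|_{L^2}^2\ge1/(16r)\ge c\,\nu^{-2/3}$.
Since $H\le H(0)=2\gamma$, equation \eqref{energy} yields $-dH/dt\ge c\,\nu^{1/3}$ for small $\nu$.
This is the lower bound for the energy loss.
The lower bound for the error follows from
\[
\|u(t)-e^{\inum\omega t}\Phi\|_{H^1}\ge\sqrt{H(0)}-\sqrt{H(t)}\ge\frac{H(0)-H(t)}{2\sqrt{2\gamma}} ,
\]
and part (ii) is proved. \qed

The proof also identifies the size of the viscous layer.
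For peakon initial data, $W\le C\nu^{2/3}$ on $[0,1]$,
while \eqref{energy} and \eqref{main-sharp} show that $\int_0^1\|v\|_{L^2}^2\,dt$ is comparable to $\nu^{-2/3}$.

\section{Energy loss for the other equations in the family}
\label{others}

We now prove Theorem~\ref{thm:others}.
Here $\theta$ is arbitrary, $\X=\Rnum$, $\L=\partial_t+J\partial_x-\nu\partial_x^2$,
and all constants are absolute.
Write $E(t)=H(0)-H(t)=2-H(t)$ and $M=\|v\|\le2$.
The first inequality in \eqref{anomalous} is the Sobolev inequality $2\|u\|_{L^\infty}^2\le H$.
For the second, we will show that a small energy loss forces the momentum to stay concentrated with a nearly constant phase,
and that this is incompatible with the transport velocity when $\cos\theta\neq0$.

Introduce
\[
q=u-u_x=\int_{-\infty}^xe^{y-x}v\,dy,
\qquad
p=u+u_x=\int_x^\infty e^{x-y}v\,dy .
\]
Then $|q|,|p|\le2$ and $A-\inum B=\frac12q\bar p$.
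From $q_x=v-q$, $p_x=p-v$ and equation \eqref{family}, we find
\begin{gather}
J_x=\tfrac12\Re\big(e^{\inum\theta}(v\bar p-q\bar v)\big),
\label{Jx}\\
\L q=-Jq+(1+\partial_x)^{-1}\big((J+\inum R)v\big),
\qquad
\L p=Jp-(1-\partial_x)^{-1}\big((J-\inum R)v\big).
\nonumber
\end{gather}
In particular, $|\L q|+|\L p|\le C$.

Let $k(x,y)=e^{-|x-y|}v(x)\bar v(y)$ and $\rho(x,y)=|v(x)||v(y)|$.
Their integrals over $\Rnum^2$ are $2H$ and $M^2$, and $|k|\le\rho$.
Hence $2H\le M^2\le4$, so that $M=2+O(E)$ and $\iint(\rho-\Re k)\le2E$.
Using $|\rho-k|^2\le2\rho(\rho-\Re k)$ and $se^{-s}\le1-e^{-s}$, we obtain
\begin{equation}\label{concentration}
\iint|\rho-k|\le4\sqrt E,
\qquad
\int|q||p|\,dx\le\tfrac12\iint|x-y|e^{-|x-y|}\rho\le E .
\end{equation}
Let $T_-$ and $T_+$ be the integrals of $|v|$ over $(-\infty,x)$ and $(x,\infty)$.
Since $v\bar p=\int_{y>x}k\,dy$ and $q\bar v=\int_{y<x}\bar k\,dy$,
the first bound in \eqref{concentration} implies
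\begin{equation}\label{straight}
\int\Big(\big|v\bar p-|v|T_+\big|+\big|q\bar v-|v|T_-\big|\Big)dx\le4\sqrt E .
\end{equation}
Consequently, $\int\big(\big||p|-T_+\big|+\big||q|-T_-\big|\big)|v|\,dx\le4\sqrt E$ as well.

Now consider the polynomial $\eta=|q|^2|p|^2(|p|^2-|q|^2)$.
For $|q|,|p|\le2$, both $\eta$ and its gradient are $O(|q||p|)$, and its Hessian is bounded.
By \eqref{energy}, $\nu\int(|q_x|^2+|p_x|^2)\,dx=\dot E$.
The chain rule and \eqref{concentration} therefore give
\begin{equation}\label{eta}
\frac{d}{dt}\int\eta\,dx=\int J_x\eta\,dx+\int\L\eta\,dx=\int J_x\eta\,dx+O(E+\dot E),
\qquad
\int\eta\,dx=O(E).
\end{equation}
We evaluate the main term by \eqref{Jx} and \eqref{straight}, with $s=T_-$ as the integration variable:
\[
\int J_x\eta\,dx
=\tfrac12M\cos\theta\int_0^Ms^2(M-s)^2(M-2s)^2\,ds+O(\sqrt E)
=\tfrac{64}{105}\cos\theta+O(\sqrt E).
\]
The function $E$ is non-decreasing, with $E(0)=0$ and $E\le2$.
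Integrating \eqref{eta} over $(0,t)$, we arrive at
\[
t|\cos\theta|\le CE(t)+Ct\sqrt{E(t)} .
\]
One of the two terms on the right is at least half of the left side, which proves \eqref{anomalous}.
Since $|u_x|\le1$, the bound on $|u|$ passes to any weak limit of the solutions. \qed

\section{Concluding remarks}
\label{remarks}

The peakon breather of Ref.~\cite{AncMob} and its periodic counterpart
have been shown to be limits of smooth viscous solutions, with the sharp rate $\nu^{1/3}$.
No rule for multiplying distributions was assumed.
The frequency $\omega=\frac12\gamma^2-\frac16$ that emerges is the average of $A$
along the straight segment joining the two one-sided values of $u_x$,
which is Vol'pert's rule \cite{Vol}.
On the line, the conservative peakon of Ref.~\cite{AncChaSzm} has frequency zero and is not the viscous limit.

Theorem~\ref{thm:others} shows that this behaviour singles out the NLS-type equation within its family.
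In the real case $\theta=0$, the loss of energy is to be expected from entropy conditions \cite{Zha},
since $u_x$ then obeys a conservation law with a cubic flux.

Theorem~\ref{thm:main} is a finite-time result for even data.
It leaves three questions open:
(1) stability under perturbations that are not even, for which the peak can move;
(2) the behaviour beyond times of order $\log(1/\nu)$,
where the dissipation rate in \eqref{main-sharp} suggests a lifetime of order $\nu^{-1/3}$;
(3) the description of the vanishing viscosity limit for multi-peakon and general initial data.

\section*{Appendix}

Here we prove Lemma~\ref{lem:wp}.
A mild solution is a solution of
\[
v(t)=e^{\nu t\partial_x^2}v_0+\int_0^te^{\nu(t-s)\partial_x^2}\big(\inum Rv-(Jv)_x\big)(s)\,ds .
\]
Since $|u|+|u_x|\le C\|v\|$, the cubic maps $v\mapsto Jv,Rv$ are Lipschitz on bounded subsets of $L^1$.
The heat semigroup does not increase $\|\cdot\|$,
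and $\|\partial_xe^{\nu t\partial_x^2}h\|\le C(\nu t)^{-1/2}\|h\|$.
The contraction principle therefore gives a unique bounded continuous solution $(0,t_0]\to L^1$,
with $t_0$ depending only on $L$, $\nu$ and $\|v_0\|$.
The integral term is $O(\sqrt t)$ in $L^1$.
Hence $u(t)\to u_0$ in $H^1$ and $\limsup_{t\to0}\|v(t)\|\le\|v_0\|$.

For $k\ge1$, the relation $u_{xx}=u-v$ and the embedding $W^{1,1}\subset L^\infty$ give
\[
\|Jv\|_{W^{k,1}}+\|Rv\|_{W^{k,1}}\le C_k\|v\|_{W^{k-1,1}}^2\|v\|_{W^{k,1}},
\]
with a corresponding bound for differences.
Starting from data in $W^{k-1,1}$, the contraction can thus be run in the norm
$\sup_t(\|v\|_{W^{k-1,1}}+t^{1/2}\|v\|_{W^{k,1}})$.
Restarting at positive times gains one derivative at each step,
and regularity in $t$ follows from the equation.

For $\alpha>0$, the function $h=(|v|^2+\alpha^2)^{1/2}$ satisfies
$h_t+Jh_x+J_x|v|^2/h\le\nu h_{xx}$.
Letting $\alpha\to0$ gives the Kato inequality $|v|_t+(J|v|)_x\le\nu|v|_{xx}$,
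and hence \eqref{kato}.
The choice $\chi=1$ shows that $\|v(t)\|$ is non-increasing, so the solution is global.

Finally, $A_x=\Re(\bar u_xv)$ and $B_x=-\Im(\bar uv)$, so that
\[
\frac{dH}{dt}=2\Re\int_\X\bar uv_t\,dx
=2\int_\X(JA_x+RB_x)\,dx-2\nu\int_\X(|u_x|^2+|u_{xx}|^2)\,dx .
\]
The first integrand on the right is the $x$-derivative of
$AB\sin\theta+\frac12(A^2-B^2)\cos\theta$, which proves \eqref{energy}.
For $\theta=\frac\pi2$, the equation is invariant under $x\to-x$,
so evenness is preserved by uniqueness. \qed

\end{document}
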